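\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\numberwithin{equation}{section}

\title[Generalized K\"ahler structures on products]{Generalized K\"ahler structures on products of nilmanifolds and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every even dimension greater than four we find a closed symplectic manifold which carries a complex structure with a pluriclosed metric, but which is not homotopy equivalent to any generalized K\"ahler manifold. More precisely, we decide which products of a 4-dimensional nilmanifold with surfaces of genus at least two are pluriclosed, and which are generalized K\"ahler. No invariance is assumed, and both the complex structure and the twisting 3-form are arbitrary.
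\end{abstract}
\maketitle

\section*{Introduction}

Nilmanifolds have long served to tell one geometry from another. The Kodaira--Thurston manifold \cite{Th} is complex and symplectic but not K\"ahler, and the only K\"ahler nilmanifolds are tori \cite{BG,Ha}. Generalized complex geometry does not detect this difference in low dimensions: Cavalcanti and Gualtieri \cite{CG} found generalized complex structures on all 6-dimensional nilmanifolds. It is generalized K\"ahler geometry that one expects to detect it.

A generalized K\"ahler manifold is, in particular, a complex manifold with a pluriclosed metric. One would like to know whether it has to satisfy any further topological condition. In dimension four it does, by the results of Apostolov \cite{Ap} and Apostolov--Gualtieri \cite{AG}, which rely on the classification of complex surfaces. (For recent obstructions to stable generalized complex structures, also in dimension four, see \cite{CW}.) In higher dimensions, Cavalcanti \cite{C1} proved a formality theorem and deduced that only tori, among nilmanifolds, have \emph{left-invariant} generalized K\"ahler structures. To our knowledge, the higher-dimensional arguments separating the two geometries all assume something about the structure, such as invariance, a prescribed complex structure, or a trivial canonical bundle. The difficulty is that the complex structures on a given manifold are not known.

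We separate the two geometries in all dimensions by the homotopy type alone. Lie algebras are written in the notation of \cite{CG}.

\begin{main}
Let $N$ be a 4-dimensional nilmanifold, and let $S$ be a product of $m\geq 1$ closed oriented surfaces of genus at least two. Let $M$ be a closed manifold homotopy equivalent to $N\times S$.
\begin{enumerate}
\item If $M$ has a generalized K\"ahler structure, twisted by any closed 3-form, then $N$ is a torus.
\item If $M$ has a complex structure with a pluriclosed metric, then the Lie algebra of $N$ is not $(0,0,12,13)$.
\end{enumerate}
\end{main}

The first statement is the principal one. Together with the product structures, the theorem gives Table~1.

\medskip
\begin{center}
{\small
\begin{tabular}{|l|ccc|}
\hline
Lie algebra of $N$ & Symplectic & Pluriclosed & Generalized K\"ahler\\
\hline
$(0,0,0,0)$ & yes & yes & yes\\
$(0,0,12,0)$ & yes & yes & no\\
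$(0,0,12,13)$ & yes & no & no\\
\hline
\end{tabular}

\smallskip
\emph{Table 1: Existence of structures, invariant or not, on $N\times S$.}}
\end{center}
\medskip

The result falls short of the natural goal, which is to show that every generalized K\"ahler nilmanifold is a torus. We do not prove that, since our argument does not allow factors of genus one in $S$.

Sections~\ref{gk} and~\ref{nil} collect what we need about generalized K\"ahler structures and nilmanifolds. Section~\ref{dirac} treats a Dirac operator whose kernel, on any pluriclosed manifold, consists of holomorphic sections. In Section~\ref{fib} we use its index to show that every pluriclosed structure on $M$ fibres holomorphically over a product of curves. In Section~\ref{proof} we show that a generalized K\"ahler structure would restrict to the fibres, and this leads to a contradiction. The last section contains examples.

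\section{Generalized K\"ahler structures}\label{gk}

A Hermitian form $\omega$ is \emph{pluriclosed} if $\del\delbar\omega=0$. We use the bihermitian description of generalized K\"ahler structures \cite{G1}. Such a structure consists of a metric $g$ and two orthogonal complex structures $I_\pm$, whose Hermitian forms satisfy
\begin{equation}\label{E:gk}
d^c_+\omega_++d^c_-\omega_-=0,\qquad dd^c_+\omega_+=0.
\end{equation}
Let $\nabla$ be the Levi-Civita connection. Then $\nabla^\pm=\nabla\pm\frac12g^{-1}H$ preserves $I_\pm$, where $H$ is $d^c_+\omega_+$ up to a conventional sign. Equations \eqref{E:gk} pass to any submanifold whose tangent bundle is preserved by both $I_+$ and $I_-$.

\begin{theorem}[\cite{Ap,AG}]\label{T:four}
The first Betti number of a compact connected generalized K\"ahler 4-manifold is either even or equal to one.
\end{theorem}

Indeed, if $I_+=\pm I_-$ then $g$ is K\"ahler. If $I_+\neq\pm I_-$ induce the same orientation and $b_1$ is odd, the surface is of class VII by \cite{Ap}. If they induce opposite orientations and $b_1$ is odd, it is a Hopf or an Inoue surface by \cite{AG}.

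\subsection{Two holomorphic bundles}
Let $(X,\omega)$ be a pluriclosed manifold. The operators
\[
d_\omega=d+\del\omega\wedge,\qquad \delbar_\omega=\delbar+\del\omega\wedge
\]
have square zero. The second makes $\cS=\bigoplus_p\wedge^{p,0}T^*$ a holomorphic vector bundle, which is the direct sum of its even and odd parts.

Let $\cE=T^{1,0}\oplus T^{*1,0}$, with its natural symmetric pairing. We declare a local section $Y+\xi$ to be holomorphic if
\begin{equation}\label{E:hol}
\delbar Y=0,\qquad \delbar\xi+i_Y\del\omega=0.
\end{equation}
This makes $\cE$ a holomorphic extension of the tangent bundle by the cotangent bundle. The Clifford action $(Y+\xi)\cdot\varphi=i_Y\varphi+\xi\wedge\varphi$ of such a section anticommutes with $\delbar_\omega$. Hence $\cE\otimes\cS\to\cS$ is holomorphic.

The following lemma is a form of results of Bismut \cite{Bi} and Gualtieri \cite{G1}.

\begin{lemma}\label{L:J}
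Let $(g,I_\pm)$ be generalized K\"ahler, and put $X=(M,I_+)$ and $\omega=\omega_+$. There are holomorphic endomorphisms $J$ of $\cE$ and $\hat J$ of $\cS$ such that
\begin{equation}\label{E:comm}
(Je)\cdot\varphi=\hat J(e\cdot\varphi)-e\cdot\hat J\varphi.
\end{equation}
If $\theta\in T^{*1,0}$ and $J\theta$ has no vector part, then $J\theta=-\theta\circ I_-$.
\end{lemma}

\begin{proof}
Let $U,V,Y,Z$ be vector fields of type $(1,0)$. Since $\nabla^+$ and $\nabla^-$ have opposite torsion, $\nabla^-_{\bar U}Y=\nabla^+_Y\bar U+[\bar U,Y]$. Since $\nabla^+$ preserves types and $H^{0,3}=0$, we obtain
\[
\big(\nabla^-_{\bar U}(Y+\bar Z)\big)^{1,0}=[\bar U,Y]^{1,0}.
\]
Put $\xi_0=g(\bar Z,\cdot)$. As $\nabla^-$ is metric, we also obtain
\[
g\big(\nabla^-_{\bar U}(Y+\bar Z),V\big)=(\delbar\xi_0+i_YH^{2,1})(\bar U,V).
\]
Now $H^{2,1}=\kappa\,\del\omega$ with $\kappa=\pm i$. Thus $Y+\bar Z\mapsto Y+\kappa^{-1}\xi_0$ identifies $T\otimes\C$, equipped with the $(0,1)$ part of $\nabla^-$, with the holomorphic bundle \eqref{E:hol}. It takes $g$ to a constant multiple of the natural pairing.

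Because $\nabla^-I_-=0$, the endomorphism $I_-$ becomes a skew holomorphic endomorphism $J$ of $\cE$. Its image $\hat J$ in the spin representation is holomorphic and satisfies \eqref{E:comm}. The last assertion holds because $I_-$ is skew for $g$.
\end{proof}

\section{Nilmanifolds}\label{nil}

A 4-dimensional nilmanifold $N$ other than the torus has an invariant coframe with
\[
de_1=de_2=0,\qquad de_3=e_{12},\qquad de_4=\epsilon\, e_{13},
\]
where $e_{ij}=e_i\wedge e_j$ and $\epsilon\in\{0,1\}$. The form $e_{14}+e_{23}$ is symplectic. When $\epsilon=0$, the manifold underlies a primary Kodaira surface.

\begin{lemma}\label{L:surface}
Let $F$ be a compact connected complex surface with a map of nonzero degree to such an $N$. Then $F$ is not K\"ahler, $b_1(F)$ is odd and at least three, and $\epsilon=0$.
\end{lemma}

\begin{proof}
Pull the cohomology of $N$ back to $F$. The Massey product $\langle e_2,e_2,e_1\rangle$ contains $\pm[e_{23}]$, and its indeterminacy is $e_1H^1(F)+e_2H^1(F)$. The class $[e_{14}]$ annihilates the indeterminacy, because $e_{124}=de_{34}$. Its product with $[e_{23}]$ is nonzero. So $F$ is not formal (compare \cite{MSZ}), and therefore not K\"ahler \cite{DGMS}. Hence $b_1(F)$ is odd \cite{BHPV}. It is at least $b_1(N)\geq2$.

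By the classification of surfaces, the minimal model of $F$ is a Kodaira surface or a properly elliptic surface. It has a finite cover $F'$ which is a principal $T^2$-bundle over a surface of positive genus \cite{Wa}. Since $N$ is aspherical, $F'$ also maps to $N$ with nonzero degree. The image of $\pi_1(F')$ has finite index in $\pi_1(N)$, and the fibre subgroup $\ZZ^2$ maps to the centre of this image.

If $\epsilon=1$, that centre is infinite cyclic, so a primitive element of $\ZZ^2$ maps to the identity. Then $F'\to N$ factors up to homotopy through the quotient of $F'$ by a circle. This quotient is 3-dimensional, so the degree is zero, a contradiction.
\end{proof}

From now on $N$ is a 4-dimensional nilmanifold, $S=\Sigma_1\times\dots\times\Sigma_m$ is as in the Main Theorem, and
\[
\Gamma_0=\pi_1(N),\qquad \Pi=\pi_1(S),\qquad \Gamma=\Gamma_0\times\Pi.
\]
We use cohomology with coefficients in unitary representations $\pi$ on Hilbert spaces. For a closed manifold $X$, the space $H^\bullet(X;\pi)$ is a homotopy invariant, as a topological module over $H^\bullet(X;\C)$. It is Hausdorff exactly when zero is not an accumulation point of the spectrum of the Hodge Laplacian. In that case it is represented by harmonic forms (see \cite{GS,Lo}).

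\begin{lemma}\label{L:coh}
\begin{enumerate}
\item If $\pi$ is an irreducible unitary representation of $\Gamma$ which is nontrivial on $\Gamma_0$, then $H^\bullet(N\times S;\pi)=0$.
\item The space $H^\bullet(N\times S;\ell^2\Pi)$ is Hausdorff and lies in degrees $m,\dots,m+4$. Multiplication by any class in $H^3(N\times S;\C)$ has closed range on it.
\end{enumerate}
\end{lemma}

\begin{proof}
A finitely generated torsion-free nilpotent group has no cohomology with coefficients in a nontrivial character. To see this, choose a central subgroup $\ZZ$ with torsion-free quotient. If the character is nontrivial on it, use the Hochschild--Serre spectral sequence. Otherwise, use the Gysin sequence and induction.

Let $\Gamma_1$ be the last term of the lower central series of $\Gamma_0$ on which $\pi$ is nontrivial. Then $\pi(\Gamma_1)$ commutes with $\pi(\Gamma)$. By Schur's lemma, $\Gamma_1$ acts through a nontrivial character. Thus $H^\bullet(\Gamma_1;\pi)=0$, and the Hochschild--Serre spectral sequence gives (1).

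On the hyperbolic plane, the Hodge Laplacian has spectrum $\{0\}\cup[\frac14,\infty)$, and its kernel lies in degree one. Hence the cohomology in (2) is Hausdorff and equals $H^\bullet(N;\C)\otimes\cH$, where $\cH$ is the space of $L^2$ harmonic $m$-forms on the polydisc. Classes of positive degree on $S$ act trivially on it. A class of degree three therefore acts through its component in $H^3(N;\C)$, by an operator on the finite-dimensional factor.
\end{proof}

\section{A Dirac operator on pluriclosed manifolds}\label{dirac}

In this section $(X,\omega)$ is any compact pluriclosed manifold of complex dimension $n$. Forms take values in the flat bundle of a unitary representation $\pi$. Let $\Lambda$ be the adjoint of $\omega\wedge$. Define an odd operator on $\Omega^{\bullet,0}$ by
\[
D\varphi=e^{i\pi/4}\big(\del\varphi+\Lambda\delbar_\omega\varphi\big).
\]
By the K\"ahler identity for principal symbols, $D$ has the symbol of $e^{i\pi/4}\del+e^{-i\pi/4}\del^*$. After multiplying forms of degree $p$ by $e^{i\pi p/4}$, this is the symbol of the spin$^c$ Dirac operator $\del+\del^*$.

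The next statement is the extreme case of the identity between Laplacians in Cavalcanti's Hodge theory of pluriclosed manifolds \cite{C2}. We give a direct proof.

\begin{proposition}\label{P:identity}
The operator $D$ is formally self-adjoint, and
\[
\|D\varphi\|=\|\delbar_\omega\varphi\|
\]
for every smooth $\varphi\in\Omega^{\bullet,0}$. Consequently $\ker D$ is the space of holomorphic sections of $\cS\otimes\pi$, and every such section satisfies $\del\varphi=0$.
\end{proposition}

\begin{proof}
For forms $\alpha,\beta$ of the same parity, put
\[
Q(\alpha,\beta)=c\int_Xe^\omega\wedge\alpha\wedge\bar\beta,
\]
where $c=1$ for even forms and $c=i$ for odd forms. The coefficients are paired by the Hermitian product. Let $\delta=e^{i\pi/4}d_\omega$. From
\[
d(e^\omega\wedge\alpha\wedge\bar\beta)=e^\omega\wedge\big(d_\omega\alpha\wedge\bar\beta+(-1)^{|\alpha|}\alpha\wedge\overline{d_\omega\beta}\big)
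\]
we obtain, for $\alpha$ and $\beta$ of opposite parity,
\begin{equation}\label{E:sym}
Q(\delta\alpha,\beta)=Q(\alpha,\delta\beta).
\end{equation}

We claim that, if $a\in\Omega^{\bullet,0}$ and $b\in\Omega^{\bullet,1}$ have the same parity, then
\begin{equation}\label{E:HR}
Q(a+b,a+b)=\|a+\Lambda b\|^2-\|b\|^2.
\end{equation}
Forms of type $(p,q)$ with different values of $p-q$ are orthogonal on both sides. So we may suppose that $a$ has type $(r,0)$ and $b$ has type $(r+1,1)$. Write $b=b_0+\omega\wedge u$, with $b_0$ primitive and $u$ of type $(r,0)$, and let $k=n-r$. The Hodge--Riemann relations give
\begin{align*}
Q(a+b,a+b)&=\|a\|^2+2k\operatorname{Re}(a,u)+k(k-1)\|u\|^2-\|b_0\|^2\\
&=\|a+ku\|^2-k\|u\|^2-\|b_0\|^2.
\end{align*}
Since $\Lambda b=ku$ and $\|\omega\wedge u\|^2=k\|u\|^2$, this is \eqref{E:HR}.

Polarizing \eqref{E:HR} gives $Q(\delta\varphi,\varphi')=(D\varphi,\varphi')$ for $\varphi,\varphi'\in\Omega^{\bullet,0}$ of opposite parity. Thus $D$ is symmetric by \eqref{E:sym}. For $\varphi$ of pure parity,
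\[
\|D\varphi\|^2-\|\delbar_\omega\varphi\|^2=Q(\delta\varphi,\delta\varphi)=Q(\varphi,\delta^2\varphi)=0.
\]
The two parities are orthogonal, so the identity holds for all $\varphi$. Finally, $D\varphi=0$ and $\delbar_\omega\varphi=0$ together imply $\del\varphi=0$.
\end{proof}

The form $\del\omega$ is $d$-closed. We can therefore control the small eigenvalues of $D$ by cohomology.

\begin{proposition}\label{P:gap}
Suppose that $H^\bullet(X;\pi)$ is Hausdorff and lies in five consecutive degrees, and that multiplication by $[\del\omega]$ has closed range on it. Then zero is not an accumulation point of the spectrum of $D$. If $H^\bullet(X;\pi)=0$, then $D$ is invertible.
\end{proposition}

\begin{proof}
Let $p$ be the harmonic projection, $G$ the Green operator, and $h=d^*G$. Then $1-p=dh+hd$. Let $t=\del\omega\wedge$. The operator $ht$ raises degree by two, so it is nilpotent. The perturbation lemma \cite{Cr} gives a homotopy equivalence between $(\Omega^\bullet,d_\omega)$ and the space of harmonic forms with differential
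\[
d'=pt-ptht+\cdots.
\]
The chain maps and the homotopy are finite sums of products of $p$, $h$ and $t$. They are bounded in $L^2$ and preserve smoothness.

The terms of $d'$ have degrees $3,5,\dots$, so only the first is nonzero. It is multiplication by $[\del\omega]$, which has closed range. It follows that each smooth $\delta$-exact form $\psi$ has a smooth primitive $\beta$ with $\|\beta\|\leq C\|\psi\|$, where $C$ does not depend on $\psi$.

By Proposition~\ref{P:identity}, $\|\delta\varphi\|\leq C'\|D\varphi\|$ on $\Omega^{\bullet,0}$. Take $\varphi$ of pure parity, and choose $\beta$ as above, of the same parity, with $\delta\beta=\delta\varphi$. Then
\[
\|D\varphi\|^2=Q(\delta\beta,D\varphi)=Q(\beta,\delta D\varphi)\leq C''\|D\varphi\|\,\|D^2\varphi\|.
\]
The spectral subspaces of bounded intervals consist of smooth sections. Hence $D$ has no spectrum in $0<|\lambda|<1/C''$.

If $H^\bullet(X;\pi)=0$, then $\delta$ is acyclic. An element $\varphi\in\ker D$ of pure parity is $\delta$-closed, so $\varphi=\delta\beta$. Then $\|\varphi\|^2=Q(\beta,\delta\varphi)=0$.
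\end{proof}

\section{Pluriclosed structures on $N\times S$}\label{fib}

Let $(X,\omega)$ now be a compact pluriclosed manifold homotopy equivalent to $N\times S$, so that $n=m+2$. Let $\hat X\to X$ be the covering with group $\Pi$. Let $W$ be the space of square-integrable holomorphic sections of $\cS$ on $\hat X$. By elliptic regularity and Proposition~\ref{P:identity}, $W$ is the kernel of $D$ with coefficients in $\ell^2\Pi$.

The first step below is the standard use of the Novikov conjecture to find zero in a spectrum, as in \cite{Lo}.

\begin{proposition}\label{P:W}
Both the even and the odd part of $W$ are nonzero.
\end{proposition}

\begin{proof}
The operator $D$ defines a class in $K_0(X)=K_0(B\Gamma)$. This class is rationally nonzero, since the top component of its Chern character is $\pm[X]$. The group $\Gamma$ is linear, so the assembly map $K_0(B\Gamma)\to K_0(C^*_r\Gamma)$ is rationally injective \cite{GHW}. Thus $D$ with coefficients in $C^*_r\Gamma$ has nonzero index and is not invertible.

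It follows that $e^{-D^2}$, a compact operator on the Hilbert module of sections, has norm one. The norm of an element of a $C^*$-algebra is attained in an irreducible representation. Moreover, the irreducible representations of the compact operators on a Hilbert module are induced from irreducible representations of the coefficient algebra. So there is an irreducible representation $\pi$ of $C^*_r\Gamma$ for which zero lies in the spectrum of $D$.

By Lemma~\ref{L:coh}(1) and Proposition~\ref{P:gap}, $\pi$ is trivial on $\Gamma_0$. Its restriction to $\Pi$ is weakly contained in the regular representation. Hence zero lies in the spectrum of $D$ with coefficients in $\ell^2\Pi$. By Lemma~\ref{L:coh}(2) and Proposition~\ref{P:gap} it is isolated there, and so $W\neq0$.

Finally, $D$ is invertible when twisted by a nontrivial unitary character of $\Gamma_0$. Its ordinary index therefore vanishes. By Atiyah's $L^2$ index theorem \cite{At}, the even and odd parts of $W$ have the same von Neumann dimension.
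\end{proof}

We turn these sections into a holomorphic map. The use of Poincar\'e series follows Gromov \cite{Gr} and Koll\'ar \cite{Ko}, and the last step follows Catanese \cite{Ca}.

\begin{theorem}\label{T:fibration}
There are compact Riemann surfaces $C_j$, homeomorphic to $\Sigma_j$, and a surjective holomorphic map
\[
f=(f_1,\dots,f_m):X\longrightarrow C_1\times\dots\times C_m
\]
which induces a surjection of fundamental groups with kernel $\Gamma_0$. Each connected component of a regular fibre of $f$ is a compact complex surface which maps to $N$ with nonzero degree.
\end{theorem}

\begin{proof}
Let $a:X'\to Y$ be an algebraic reduction \cite{Ue}. Here $X'$ is a smooth modification of $X$, the manifold $Y$ is projective, $a$ has connected fibres, and every meromorphic function on $X$ comes from $Y$. We first show that $\pi_1(X)\to\Pi$ factors through $\pi_1(Y)$.

Let $r$ be the largest dimension of the span of $W$ in a fibre of $\cS$. Choose $\varphi_1,\dots,\varphi_r\in W$ which are independent at some point, and let $s$ be their exterior product, a holomorphic section of $\wedge^r\cS$ on $\hat X$. Elements of $W$ are bounded, so $s$ is square-integrable. By the choice of $r$, each translate $\gamma^*s$ is a multiple of $s$ wherever $s\neq0$. For $k\geq2$, the series
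\[
P_k=\sum_{\gamma\in\Pi}(\gamma^*s)^{\otimes k}
\]
converges locally uniformly and defines a holomorphic section on $X$.

The power sums $\sum v_\gamma^k$, for $k\geq 2$, of a square-summable sequence determine its nonzero terms with their multiplicities. These can be read from the poles of $\sum v_\gamma^2/(1-tv_\gamma)$. In particular some $P_l$ is not identically zero. Each ratio $P_k^{\otimes l}/P_l^{\otimes k}$ is then a meromorphic function on $X$.

Choose a general point $x\in\hat X$, so that $s(x)\neq0$ and $P_l(x)\neq0$. Let $B$ be the smooth fibre of $a$ through its image, and let $\hat B$ be the component through $x$ of the induced covering of $B$. Near $x$, choose a holomorphic multiple $e$ of $s$ with $e^{\otimes l}=P_l$, and write $\gamma^*s=v_\gamma e$. Then
\[
\Big(\sum_\gamma v_\gamma^k\Big)^l=P_k^{\otimes l}/P_l^{\otimes k}
\]
is constant along $\hat B$ near $x$. So all these power sums are constant there. Each $v_\gamma$ takes only countably many values, and is therefore constant too. By analytic continuation, $\gamma^*s=u_\gamma s$ along $\hat B$, where $(u_\gamma)$ is a square-summable sequence of constants.

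If $\gamma$ preserves $\hat B$, then $u_{\gamma^k}=u_\gamma^k$ for all $k\in\ZZ$. Square-summability forces $\gamma$ to have finite order, so $\gamma=1$. Thus $\pi_1(B)\to\Pi$ is trivial.

Over the set $Y^\circ$ of its regular values, $a$ is a fibre bundle with connected fibres. We obtain a surjection $\pi_1(Y^\circ)\to\Pi$. Every prime divisor in $Y\setminus Y^\circ$ is dominated by a prime divisor of $X'$. Hence a positive power of its meridian lifts to a loop which is contractible in $X'$. As $\Pi$ is torsion-free, the surjection factors through $\pi_1(Y)$.

We may now regard $H^1(\Sigma_j;\RR)$ as a subspace of $H^1(Y;\RR)$. If two of its nonzero classes have zero cup product, their $(1,0)$ parts have zero wedge product, by the Hodge decomposition. Since the genus is at least two, any two elements of a symplectic basis are joined by a chain of basis elements with successive products zero. The $(1,0)$ parts of all classes in $H^1(\Sigma_j;\RR)$ are therefore pointwise proportional. They span a space of dimension at least two. The theorem of Castelnuovo and de Franchis gives a holomorphic map $Y\to C_j$ with connected fibres, onto a curve of genus at least two, from which all of $H^1(\Sigma_j;\RR)$ is pulled back.

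The induced meromorphic map $f_j:X\to C_j$ is holomorphic, because $C_j$ has positive genus. It is surjective on fundamental groups. A nontrivial normal subgroup of $\pi_1(C_j)$ has trivial centralizer, so $f_j$ kills all but one of the factors of $\Gamma=\Gamma_0\times\prod_i\pi_1(\Sigma_i)$. The statement about $H^1$ shows that the surviving factor is $\pi_1(\Sigma_j)$, and that the genus of $C_j$ is at least that of $\Sigma_j$. Since surface groups are Hopfian, the surjection $\pi_1(\Sigma_j)\to\pi_1(C_j)$ is an isomorphism.

Consequently the orientation class of $\prod C_j$ pulls back to that of $S$, up to sign. Its product with the orientation class of $N$ is nonzero. So $f$ is surjective, and a regular fibre maps to $N$ with nonzero total degree. The preimage of the set of regular values is connected. All components of regular fibres are therefore homologous, and each has nonzero degree.
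\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem]
If $N$ is not a torus, apply Lemma~\ref{L:surface} to a component of a regular fibre of $f$.
\end{proof}

\section{Generalized K\"ahler structures on $N\times S$}\label{proof}

We keep the notation of Section~\ref{fib}, and assume that $N$ is not a torus. By Theorem~\ref{T:fibration}, $f$ lifts to a proper holomorphic map
\[
(z_1,\dots,z_m):\hat X\longrightarrow\Delta^m
\]
onto the polydisc, with the same fibres.

\begin{lemma}\label{L:top}
Every $\varphi\in W$ satisfies $dz_j\wedge\varphi=0$ for all $j$. Moreover, $W$ contains a nonzero form of type $(n,0)$.
\end{lemma}

\begin{proof}
The function $z_j$ is bounded and holomorphic, so $z_j\varphi\in W$. By Proposition~\ref{P:identity}, both $\varphi$ and $z_j\varphi$ are $\del$-closed. This proves the first claim.

By Proposition~\ref{P:W}, we may choose $\varphi\neq0$ with the parity of $n$. Over the regular values of $f$, the first claim allows us to write
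\[
\varphi=dz_1\wedge\dots\wedge dz_m\wedge(h+\tau),
\]
where $h$ is a function and $\tau$ has type $(2,0)$. The equation $\delbar_\omega\varphi=0$ shows that $h$ is holomorphic, and that $\delbar\tau+h\,\del\omega$ restricts to zero on the fibres.

Suppose that $h$ is not identically zero. Then it is a nonzero constant on some component $F$ of a regular fibre. The form
\[
\omega+\tau/h+\overline{\tau/h}
\]
is closed on $F$ and tames its complex structure. A compact complex surface tamed by a symplectic form is K\"ahler \cite{LZ}, and this contradicts Lemma~\ref{L:surface}. Hence $h=0$, and $\varphi$ has type $(n,0)$.
\end{proof}

Suppose now that $X=(M,I_+)$ and $\omega=\omega_+$ come from a generalized K\"ahler structure. The map $f$ was constructed from $I_+$ alone. We show that its fibres are nevertheless complex for $I_-$.

\begin{lemma}\label{L:form}
If $\theta$ is the pullback of a holomorphic 1-form on $C_j$, then $\theta\circ I_-$ is a holomorphic 1-form on $X$.
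\end{lemma}

\begin{proof}
Let $J$ and $\hat J$ be as in Lemma~\ref{L:J}, and write the holomorphic section $J\theta$ as $V+\xi$. The endomorphism $\hat J$ is holomorphic and bounded, so it preserves $W$. On $\hat X$ the form $\theta$ is a multiple of $dz_j$, so it annihilates $W$ by Lemma~\ref{L:top}. By \eqref{E:comm}, $J\theta$ annihilates $W$ as well.

Apply this to a nonzero $(n,0)$-form $\varphi\in W$. We find $i_V\varphi=0$, and hence $V=0$. Lemma~\ref{L:J} now gives $\xi=-\theta\circ I_-$, and \eqref{E:hol} gives $\delbar\xi=0$.
\end{proof}

\begin{proposition}\label{P:fibre}
The tangent bundle of a general fibre of $f$ is preserved by $I_-$.
\end{proposition}

\begin{proof}
By Sard's theorem, we may take $y=(y_1,\dots,y_m)$ to be a regular value of $f$ such that, for every $j$, the point $(y_i)_{i\neq j}$ is a regular value of $(f_i)_{i\neq j}$. Fix $j$, and let
\[
Z=\{x\in X: f_i(x)=y_i\text{ for all }i\neq j\}.
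\]
This is a smooth compact pluriclosed threefold, possibly disconnected. Write $F_t$ for the fibre of $f_j:Z\to C_j$ over $t$.

Every holomorphic 1-form $\eta$ on $Z$ is closed, as observed by Jost and Yau \cite{JY}. Indeed,
\[
\|d\eta\|^2=\int_Z\del\eta\wedge\delbar\bar\eta\wedge\omega=\pm\int_Z\eta\wedge\bar\eta\wedge\del\delbar\omega=0.
\]

Since $C_j$ has genus at least two, it has a nonzero holomorphic 1-form $\theta_0$ vanishing at $y_j$. Let $\eta$ be the restriction to $Z$ of $(f_j^*\theta_0)\circ I_-$. It is holomorphic by Lemma~\ref{L:form}, and therefore closed. It vanishes at every point of $F_{y_j}$.

Near $y_j$ the fibres $F_t$ form a smoothly trivial family, so $\eta$ is exact on each of them. An exact holomorphic 1-form on a compact complex manifold is zero. Thus
\[
\theta_0\big(df_j(I_-v)\big)=0\qquad\text{for }v\in TF_t\text{ and }t\text{ near }y_j.
\]
The zero of $\theta_0$ at $y_j$ is isolated. Hence $df_j(I_-v)=0$ for nearby $t\neq y_j$, and by continuity also for $t=y_j$. This holds for every $j$, so $I_-$ preserves $\ker df$ along $f^{-1}(y)$.
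\end{proof}

\begin{proof}[Proof of part (1) of the Main Theorem]
Suppose that $M$ is generalized K\"ahler and that $N$ is not a torus. Let $F$ be a component of a general fibre of $f$. It is a complex submanifold for $I_+$, and also for $I_-$ by Proposition~\ref{P:fibre}. So $F$ is a compact generalized K\"ahler 4-manifold. By Theorem~\ref{T:fibration} and Lemma~\ref{L:surface}, $b_1(F)$ is odd and at least three. This contradicts Theorem~\ref{T:four}.
\end{proof}

\section{Examples in every dimension}

\begin{example}
Let $N$ be the Kodaira--Thurston manifold. Then $N\times S$ is symplectic. It is also the product of a complex surface and a K\"ahler manifold. A Gauduchon metric on a complex surface is pluriclosed, so $N\times S$ has a pluriclosed product metric. By the Main Theorem, no closed manifold in its homotopy type is generalized K\"ahler.
\end{example}

\begin{cor}
Among the homotopy types of closed aspherical manifolds of any fixed dimension $2n\geq6$, each of the following inclusions is strict:
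\begin{align*}
\{\text{K\"ahler}\}&\subset\{\text{generalized K\"ahler}\}\\
&\subset\{\text{pluriclosed}\}\subset\{\text{generalized complex}\}.
\end{align*}
\end{cor}

\begin{proof}
Take $m=n-2$. An Inoue surface of type $S_M$ is generalized K\"ahler \cite{AG}, and its product with $S$ has odd first Betti number. This settles the first inclusion. The example above settles the second. For the third, let $N$ have Lie algebra $(0,0,12,13)$. Then $N\times S$ is symplectic, hence generalized complex, and part (2) of the Main Theorem applies.
\end{proof}

\begin{remark}
The hypothesis on the genus is used in an essential way. It provides the spectral gap in Lemma~\ref{L:coh}, the maps to curves in Theorem~\ref{T:fibration}, the bounded functions in Lemma~\ref{L:top}, and the vanishing 1-form in Proposition~\ref{P:fibre}. Products of the Kodaira--Thurston manifold with tori, and nilmanifolds in general, need a different argument.
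\end{remark}

\end{document}
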